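\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,mathrsfs,enumitem,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\SE}{\mathscr{E}}
\newcommand{\SF}{\mathscr{F}}
\newcommand{\BC}{\mathcal{BC}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Igs}{\mathrm{Igs}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
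\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spd}{\operatorname{Spd}}
\newcommand{\eps}{\varepsilon}

\title[Igusa stacks beyond the minuscule range]{Igusa stacks beyond the minuscule range and a fixed point theorem for Banach--Colmez spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Banach--Colmez space of slopes greater than one has a fixed point whenever it acts on a nonempty quasi-compact quasi-separated diamond. Let $G$ be a reductive group over $\Q_p$ and $b\in B(G)$. We deduce that the automorphism group of the $G$-bundle $\SE_b$ can act on such a diamond with constant stabilizers, as it does on an Igusa variety, if and only if the Newton point of $b$ pairs to at most one with every root. Hence, unless $G$ is a torus, no Igusa stack with these properties surjects onto $\Bun_G$. The Siegel Igusa stack cannot be enlarged inside its connected component of $\Bun_G$, and for split $G$ the fiber product formula admits no quasi-compact analogue of a Shimura variety for a non-minuscule cocharacter. We also give a negative answer to a question of Zhang on torsion in the Witt vector cohomology of perfect schemes.
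\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: the ideal fiber product conjecture}

Over a global function field there are moduli spaces of shtukas with any number of legs, bounded by arbitrary cocharacters. Over a number field there are only Shimura varieties, which have one minuscule leg. It has long been hoped that the missing spaces exist in some enlarged category, see \cite{SchICM}. Locally at $p$ this is so: moduli of local shtukas exist for all bounds, as diamonds. Igusa stacks suggest a way to obtain the global spaces near $p$, because a single stack over $\Bun_G$ would produce all of them by base change.

We show that this fails, and we find the exact range of Newton points in which there is no obstruction. The obstruction does not come from asking the spaces to be algebraic, perfectoid, smooth or finite-dimensional. It applies to all quasi-compact quasi-separated (qcqs) diamonds.

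\subsection{The ideal conjecture}
Consider a Shimura datum, with group $G$ over $\Q_p$ and minuscule cocharacter $\mu$. Scholze's fiber product conjecture predicts a cartesian diagram
\[
\begin{tikzcd}
\mathcal{S}^\circ_{K^p}\ar[r,"\pi_{HT}"]\ar[d] & \Gr_{G,\mu}\ar[d,"BL"]\\
\Igs^\circ_{K^p}\ar[r,"\bar\pi_{HT}"] & \Bun_G,
\end{tikzcd}
\]
where $\mathcal{S}^\circ_{K^p}$ is the good reduction locus at infinite level at $p$. It was proved by Zhang \cite{Zha} for unramified PEL data of type AC, and by Daniels, van Hoften, Kim and Zhang \cite{DvHKZ1,DvHKZ2} for data of Hodge and abelian type. See also \cite{Kim,Schn,Par}, and \cite{vHS} for the comparison of Igusa stacks of different data.

The image of $\bar\pi_{HT}$ is the finite set $B(G,\mu)$. Zhang remarks in \cite[Section 1.1]{Zha} that ideally the Igusa stack should surject onto $\Bun_G$. Over function fields, Li-Huerta \cite{LH} has constructed an Igusa stack that accounts for shtukas with arbitrary legs.

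Surjectivity alone is easy to arrange, by adding the missing strata of $\Bun_G$ as a disjoint summand. So we ask the larger stack to keep two properties of $\Igs^\circ_{K^p}$. The first is that its geometric fibers over $\Bun_G$, the Igusa varieties, are qcqs diamonds. The second is a weak Deligne--Mumford condition.

\begin{defn}\label{constant}
A small v-stack $\CI$ \emph{has constant automorphisms} if for every geometric point $x\in\CI(C)$ and every complete algebraically closed extension $C'/C$, the map $\Aut(x)\to\Aut(x_{C'})$ is bijective.
\end{defn}

This holds whenever automorphisms of the objects parametrized by $\CI$ are detected on their $\ell$-adic realizations (Lemma \ref{faithful}). It is therefore true for abelian varieties up to isogeny, and would be true for any stack of motives with faithful realizations.

\begin{question}\label{ideal}
Is there a small v-stack with constant automorphisms which surjects onto $\Bun_G$, or onto one of its connected components, and whose geometric fibers are qcqs diamonds?
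\end{question}

\subsection{Main results and organization}
Let $G$ be any connected reductive group over $\Q_p$. We call $b\in B(G)$ \emph{narrow} if its Newton point satisfies $\langle\alpha,\nu_b\rangle\le1$ for every absolute root $\alpha$ of $G$.

\begin{theorem}[Propositions \ref{necessary} and \ref{sufficient}]\label{Main}
For $b\in B(G)$ the following are equivalent.
\begin{enumerate}
\item The element $b$ is narrow.
\item There is a small v-stack $\CI$ with constant automorphisms, and a map $\CI\to\Bun_G$ whose fiber at some geometric point over $b$ is a nonempty qcqs diamond.
\end{enumerate}
\end{theorem}

If $G$ is not a torus, every connected component of $\Bun_G$ has points that are not narrow (Lemma \ref{wide}). So the answer to Question \ref{ideal} is no. Since the image of a quasi-compact map to $\Bun_G$ is stable under specialization, more is true.

\begin{cor}\label{MainCor}
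Let $\CI$ be a small v-stack with constant automorphisms, and let $f:\CI\to\Bun_G$ be a map.
\begin{enumerate}
\item If $G$ is not a torus, and $f$ is qcqs and representable in diamonds, then $\CI$ is empty.
\item Let $G$ be split and let $\lambda$ be a dominant cocharacter with $\langle\alpha,\lambda\rangle\geq2$ for some root $\alpha$. If $\CI\times_{\Bun_G}\Gr_{G,\le\lambda}$ is a qcqs diamond, then it is empty.
\item Let $G=\GSp_{2g}$, with the Siegel cocharacter $\mu$. If the geometric fibers of $f$ are qcqs diamonds, then every $b$ in the image of $f$ with $\kappa(b)=\kappa(\mu)$ lies in $B(G,\mu)$.
\end{enumerate}
\end{cor}

Part (2) also applies to several legs, by restricting to the locus where they collide. For instance, it excludes a quasi-compact space of this kind for $\GL_2$ with two minuscule legs that are allowed to meet.

The proof rests on the following analogue of Borel's fixed point theorem.

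\begin{theorem}[Section \ref{secfixed}]\label{Fixed}
Let $\SE$ be a vector bundle on the Fargues--Fontaine curve $X_C$ for $\Q_p$, all of whose slopes are greater than one. Let $\BC(\SE)$ act on a nonempty qcqs diamond $Y$ over $\Spa C$. Then for some extension $C''/C$ there is a point of $Y(C'')$ whose stabilizer is the whole group $\BC(\SE)_{C''}$.
\end{theorem}

In particular, every homomorphism from $\BC(\SE)$ to a qcqs group diamond is trivial. The bound on slopes cannot be relaxed, since $\BC(\CO(1))$ acts freely on the perfectoid unit circle. The theorem is also special to mixed characteristic. For the field $\F_q(\!(t)\!)$, the group $\BC(\CO(d))$ is $(R,R^+)\mapsto(R^{\circ\circ})^d$, and it acts freely on a closed polydisc for every $d\geq1$.

Here is the idea. After the recollections in Section 2, we write $\BC(\SE)$ as the quotient of a perfectoid open polydisc $U$ by a finite-dimensional $\Q_p$-vector space $\Lambda$. In Section 3 we prove two uniform statements on small polydiscs in $U$: bounded functions that are nearly invariant under a lattice in $\Lambda$ are nearly constant, and equivariant covers of bounded $p$-power degree split. In Section 4 we follow an orbit along the Gauss points of larger and larger polydiscs. These statements show that a given translation moves such points less and less, as measured by functions on a pro-\'etale cover of $Y$. By compactness, a limit point is fixed. Section 5 contains the applications to $\Bun_G$.

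Section 6 is independent of the rest. It settles a second question in \cite[Section 9.2]{Zha}, which asks whether the higher Witt vector cohomology of the perfection of a smooth quasi-affine variety has bounded $p$-torsion.

\begin{prop}[Proposition \ref{Witt}]
Over every perfect field $k$ of characteristic $p$ there is a smooth quasi-affine fivefold $X$ such that $W_n(k)$ is a direct summand of $H^2(X_{\mathrm{perf}},W\CO)$ for all $n\geq1$.
\end{prop}

\begin{remark}[Earlier work]
It is familiar that Banach--Colmez spaces of slopes in $(0,1]$ are perfectoid and that larger slopes lead outside perfectoid spaces, see \cite{LB} and \cite[Chapter II]{FS}. This already suggests that new Igusa varieties could not be perfect schemes. The point of Theorem \ref{Main} is that passing to diamonds does not help. A slope bound of a similar flavor is due to Drinfeld and Kedlaya \cite{DK}. It concerns consecutive slopes of convergent $F$-isocrystals on smooth varieties, and its proof uses the connection, which is not available here.

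Lemma \ref{Tate} is an instance of Tate's method of normalized traces \cite{Tat}; see \cite{BR} for decompletion in characteristic $p$. Lemma \ref{split} is modeled on the splitting of covers of $p$-adic discs on smaller discs \cite{DR,Lut}. The hypersurface in Section 6 is the one used by Singh \cite{Sin} to produce torsion in local cohomology over $\Z$.
\end{remark}

\begin{remark}[Scope]
Neither hypothesis in Theorem \ref{Main}(2) can be dropped, as the identity of $\Bun_G$ and the map $b:\Spd\overline{\F}_p\to\Bun_G$ show. Our results do not prevent the \emph{sheaf} $R\bar\pi_{HT,*}\F_\ell$ from having a natural extension to $\Bun_G$. The existence statement in Theorem \ref{Main} concerns one stratum at a time; we do not construct an Igusa stack over the whole narrow locus.
\end{remark}

\subsection{Example of the modular curve}
Let $G=\GL_2$. The Igusa stack maps to the component of $\Bun_G$ of bundles of degree one. Its points are as follows.
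\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
bundle & unipotent automorphisms & Igusa variety\\
\hline
$\CO(\frac12)$ & trivial & a profinite set\\
$\CO\oplus\CO(1)$ & $\BC(\CO(1))$ & the ordinary Igusa tower\\
$\CO(-n)\oplus\CO(n+1)$, $n\geq1$ & $\BC(\CO(2n+1))$ & none\\
\hline
\end{tabular}
\end{center}
On the ordinary Igusa tower, $\BC(\CO(1))$ acts simply transitively on each residue disc. The discs are held together by generic points, at which the action is still free. In the last row one would similarly want to assemble copies of $\BC(\CO(2n+1))$ into a quasi-compact space with a free action. Theorem \ref{Fixed} says that any equivariant way of assembling them creates a fixed point.

\section*{Notations and conventions}
\begin{itemize}[leftmargin=0.7cm]
\item All v-stacks are small and live on perfectoid spaces over $\overline{\F}_p$.
\item $C$, $C'$, $C''$ are complete algebraically closed non-archimedean fields over $\overline{\F}_p$. We put $\Spa C=\Spa(C,\CO_C)$ and $Y(C)=Y(\Spa C)$. Automorphisms of such fields are assumed isometric. Tuples carry the maximum norm, and balls are closed.
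\item $\SE_b$ is the $G$-bundle attached to $b\in B(G)$, and $\widetilde G_b$ is its sheaf of automorphisms. Our signs for Schubert cells are those of \cite{Zha}.
\end{itemize}

\section{Diamonds and Banach--Colmez spaces}

\subsection{Diamonds}
We use the following facts.
\begin{enumerate}[label=(D\arabic*),leftmargin=1.2cm]
\item A quasi-compact diamond admits a quasi-pro-\'etale surjection from a strictly totally disconnected perfectoid space \cite[Lemma 7.18, Proposition 11.5]{Sch}.
\item Let $S\to T$ be a quasi-compact injection of v-sheaves, with $T$ a perfectoid space. Then $|S|\subset|T|$ is pro-constructible and stable under generalization. A map to $T$ factors through $S$ if and only if it does so on topological spaces \cite[Proposition 11.20]{Sch}.
\item In a spectral space, a family of pro-constructible subsets with nonempty finite intersections has nonempty intersection. Every point in the closure of a pro-constructible subset is a specialization of a point of that subset.
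\end{enumerate}

\begin{lemma}\label{finite}
Let $Y$ be a qcqs diamond over $\Spa C$ and let $q:\widetilde Y=\Spa(R,R^+)\to Y$ be as in \textup{(D1)}. Let $g\in(R^+)^s$ and $\eps>0$. There is an integer $N$ such that for every $C'/C$ and every $y\in Y(C')$, the values of $g$ on the fiber of $\widetilde Y(C')\to Y(C')$ over $y$ lie in at most $N$ balls of radius $\eps$.
\end{lemma}
\begin{proof}
The space $Z=\widetilde Y\times_Y\widetilde Y$ is quasi-compact, and its first projection $p_1$ is pro-\'etale. The fiber of $q$ over $q(\tilde y)$ is the fiber of $p_1$ over $\tilde y$. So we must bound the values of $p_2^*g$ on the fibers of $p_1$.

We can cover $Z$ by finitely many affinoids of the form $Z'=\varprojlim Z_i$, with $Z_i$ affinoid and \'etale over $\widetilde Y$. Since $\varinjlim\CO(Z_i)$ has dense image in $\CO(Z')$, the tuple $p_2^*g|_{Z'}$ is within $\eps$ of a tuple pulled back from some $Z_i$. The geometric fibers of the quasi-compact \'etale map $Z_i\to\widetilde Y$ have bounded cardinality, and the lemma follows.
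\end{proof}

\subsection{A presentation}\label{presentation}
Let $\SE\neq0$ be a vector bundle on $X_C$ with all slopes greater than one. Let $V=\BC(\SE)$ be the sheaf $S\mapsto H^0(X_S,\SE)$. Applying \cite[Proposition II.3.1]{FS} to $\SE(-1)$, we obtain an exact sequence
\[0\to\CO^{e}\to\CO(1)^{d}\to\SE\to0.\]
By \cite[Propositions II.2.2, II.2.5]{FS} it gives an exact sequence of v-sheaves of $\Q_p$-vector spaces
\[0\to\underline\Lambda\to U\to V\to0,\qquad U(R,R^+)=(1+R^{\circ\circ})^d,\]
where $\Lambda\subset U(C)$ has dimension $e$. Moreover $V(C')=U(C')/\Lambda$ for all $C'/C$. In particular, $V(C)\to V(C')$ is not surjective if $C'\neq C$.

We write $U$ multiplicatively, with coordinates $x_1,\dots,x_d$. For $a\in\Q_p^d$ and $u\in U$, put $u^a=\prod_ix_i(u)^{a_i}$. Fix a pseudo-uniformizer $\varpi\in C$. For $n\in\Z$ let
\[U_n=\{|x_i-1|\le|\varpi|^{p^n}\text{ for all }i\}.\]
These are affinoid perfectoid open subgroups, and their union is $U$. Choose a basis $\gamma_1,\dots,\gamma_e$ of $\Lambda$ contained in $U_1(C)$. Let $\Gamma$ be its $\Z_p$-span, and put $\Gamma_n=\Gamma^{p^n}$. The map $u\mapsto u^{p^n}$ is an isomorphism of pairs
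\begin{equation}\label{scaling}
(U_0,\Gamma)\xrightarrow{\ \sim\ }(U_n,\Gamma_n)
\end{equation}
over $C$. The hypothesis on slopes is used through the next lemma.

\begin{lemma}\label{gap}
There is $\delta>0$ such that $\max_j|\gamma_j^a-1|\geq\delta$ for all $a\in\Q_p^d\smallsetminus\Z_p^d$.
\end{lemma}
\begin{proof}
Put $\phi(a)=\max_j|\gamma_j^a-1|$. If $\phi(a)=0$, then the map $a:\CO(1)^d\to\CO(1)$ vanishes on $\CO^e$, so it factors through $\SE$. As $\mathrm{Hom}(\SE,\CO(1))=0$, we get $a=0$. Thus the continuous function $\phi$ has a positive minimum on the compact set $p^{-1}\Z_p^d\smallsetminus\Z_p^d$. Finally, $\phi(a/p)=\phi(a)^{1/p}\geq\phi(a)$.
\end{proof}

\section{Functions and torsors on polydiscs}

We keep the notation of Section \ref{presentation} and fix an extension $C'/C$. Let $A_n=\CO(U_{n,C'})$, with its Gauss norm $\|\cdot\|$. This norm is multiplicative, so $A_n$ is a domain. The group $\Gamma_n$ acts isometrically on $A_n$ by $(\gamma f)(u)=f(\gamma u)$. Writing $x_i=1+\varpi T_i$, we have
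\[A_0=C'\langle T_1^{1/p^\infty},\dots,T_d^{1/p^\infty}\rangle\ \supset\ D:=C'\langle T_1,\dots,T_d\rangle.\]
On $U_m$ we have $|T_i|\le|\varpi|^{p^m-1}$. Hence
\begin{equation}\label{shrink}
\|f-f(1)\|_{A_m}\le|\varpi|^{p^m-1}\|f\|_{A_0}\qquad\text{for }f\in D,\ m\geq0.
\end{equation}

\subsection{Decompletion}
\begin{lemma}\label{Tate}
There are a constant $c\geq1$ and a decomposition
\[A_0=D\oplus E_1\oplus\dots\oplus E_e\]
into closed $\Gamma$-stable subspaces with the following properties. The projections $\pr_0,\pr_1,\dots,\pr_e$ have norm at most $c$. The operator $\gamma_j-1$ is bijective on $E_j$, and its inverse has norm at most $c$.
\end{lemma}
\begin{proof}
Choose $r\geq0$ with $|\varpi|^{p^r}<\delta$. Put
\[D_r=C'\langle T_1^{p^r},\dots,T_d^{p^r}\rangle,\qquad I=(\Z[1/p]\cap[0,p^r))^d.\]
The monomials $T^a$, $a\in I$, form an orthonormal basis of $A_0$ over $D_r$. The families $((x-1)^a)_{a\in I}$ and $(x^a)_{a\in I}$ are two bases of the same $\F_p$-vector space, and $(x-1)^a=\varpi^{a_1+\dots+a_d}T^a$. It follows that every $f\in A_0$ has a unique expansion
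\[f=\sum_{a\in I}x^af_a,\qquad f_a\in D_r,\quad f_a\to0,\]
and that $\|f\|\le\max_a\|f_a\|\le|\varpi|^{-dp^r}\|f\|$. The summands with $a\in\Z^d$ add up to $D$.

Let $\gamma\in\Gamma$. Since $\gamma\in U_1(C)$, the function $\gamma T_i-T_i$ is affine linear in $T_i$ and has norm at most $|\varpi|$. So $\gamma$ preserves $D_r$, and $\gamma-1$ has norm at most $|\varpi|^{p^r}<\delta$ on $D_r$. For $h\in D_r$ we have
\[(\gamma-1)(x^ah)=x^a\bigl((\gamma^a-1)h+\gamma^a(\gamma-1)h\bigr).\]
For $a\in I\smallsetminus\Z^d$, Lemma \ref{gap} gives an index $j(a)$ with $|\gamma_{j(a)}^a-1|\geq\delta$. The formula shows that $\gamma_{j(a)}-1$ is bijective on $x^aD_r$, with inverse of norm at most $\delta^{-1}$. Let $E_j$ be the completed sum of the $x^aD_r$ with $j(a)=j$, and take $c=\delta^{-1}|\varpi|^{-dp^r}$.
\end{proof}

\begin{lemma}\label{Schwarz}
For every $\eps>0$ there is $m\geq0$ with the following property. Let $n\geq0$, and let $f\in A_n$ satisfy $\|f\|\le1$ and $\|\gamma f-f\|\le\eps$ for all $\gamma\in\Gamma_n$. Then
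\[|f(u)-f(1)|\le c^2\eps\qquad\text{for all }u\in U_{n+m}(C').\]
\end{lemma}
\begin{proof}
By \eqref{scaling} we may take $n=0$. For $j\geq1$ we have
\[\|\pr_jf\|\le c\,\|\pr_j(\gamma_j-1)f\|\le c^2\eps.\]
The remaining component $\pr_0f$ lies in $D$ and has norm at most $c$. Now apply \eqref{shrink}.
\end{proof}

\subsection{Equivariant torsors}
Let $P$ be a finite group. An \emph{equivariant $P$-torsor over $A_n$} is a $P$-Galois finite \'etale $A_n$-algebra $B$, with a semilinear action of $\Gamma_n$ by ring automorphisms that commute with $P$. No continuity is required. For $m\geq n$, a \emph{section on $U_m$} is an $A_n$-algebra map $B\to A_m$. We say that $B$ \emph{splits on $U_m$} if it has a $\Gamma_m$-equivariant section on $U_m$.

Since $A_m$ is a domain, the sections on $U_m$ are permuted simply transitively by $P$, if there are any. The group $\Gamma_m\cong\Z_p^e$ acts on them and commutes with $P$. Therefore:
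\begin{itemize}[leftmargin=1cm]
\item[$(*)$] If one section on $U_m$ is equivariant, then all are. If there is any section on $U_m$, then $B$ splits on $U_{m+v_p(|P|)}$.
\end{itemize}

\begin{lemma}\label{split}
For every $M\geq1$ there is $m\geq0$ with the following property. Let $B$ be an equivariant $P$-torsor over $A_n$, with $|P|\le M$. Suppose that for some normal $p$-subgroup $P_1\subset P$, the algebra $B^{P_1}$ has a section on $U_n$. Then $B$ splits on $U_{n+m}$.
\end{lemma}
\begin{proof}
By $(*)$, the torsor $B^{P_1}$ splits after increasing $n$ by a bounded amount. The base change of $B$ along an equivariant section of $B^{P_1}$ is an equivariant $P_1$-torsor, and it suffices to split this torsor. So we may assume that $P$ is a $p$-group. The same d\'evissage reduces us to $P=\F_p$, and by \eqref{scaling} we may take $n=0$.

Write $B=A_0[y]/(y^p-y-f)$. As $A_0$ is perfect, we can replace $f$ by $f^{1/p}$ without changing the torsor. So we may assume $\|f\|\le2$. The element $h_j=\gamma_jy-y$ is $P$-invariant, hence lies in $A_0$. It satisfies $h_j^p-h_j=(\gamma_j-1)f$, so $\|h_j\|\le2$. Since $\Gamma$ is abelian,
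\[(\gamma_i-1)h_j=(\gamma_j-1)h_i.\]
Put $z=\sum_{j=1}^e(\gamma_j-1)^{-1}\pr_jh_j$. Then $\|z\|\le2c^2$, and for all $i,j\geq1$,
\[\pr_j(\gamma_i-1)z=(\gamma_j-1)^{-1}\pr_j(\gamma_i-1)h_j=\pr_jh_i.\]
Replace $y$ by $y-z$. We then have $h_i\in D$ for all $i$, and $\|f\|\le(2c^2)^p$. Now $(\gamma_j-1)f=h_j^p-h_j$ lies in $D$, which forces $\pr_jf=0$ for all $j\geq1$. Thus $f\in D$.

By \eqref{shrink}, the function $g=f-f(1)$ has norm less than one on $U_m$, for an $m$ depending only on $c$ and $\varpi$. Choose $y_0\in C'$ with $y_0^p-y_0=f(1)$. Then $y\mapsto y_0-\sum_{i\geq0}g^{p^i}$ is a section on $U_m$. By $(*)$, the torsor splits on $U_{m+1}$.
\end{proof}

\section{The fixed point theorem}\label{secfixed}

\subsection{The Gauss point}
Let $K$ be the completion of the fraction field of $\CO(U_{-1})$ for the Gauss norm. It is a perfect field with divisible value group $|C^\times|$. From now on $C'$ is the completion of an algebraic closure $\overline K$ of $K$, and $w\in U_{-1}(C')$ is the tautological point. Translation by any $u\in U_{-1}(C)$ preserves the Gauss norm. So it induces an automorphism of $K$ over $C$, which sends $w$ to $wu$.

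Define $\tau:\CO(U_{-1})\to A_0$ by $\tau(f)(u)=f(wu)$. The standard coordinates on $U_{-1}$ are $S_i=(x_i-1)/\varpi^{1/p}$, and
\[\tau(S_i)-S_i(w)=x_i(w)\,\varpi^{1-1/p}\,T_i\]
has norm less than one. Consequently
\begin{equation}\label{Taylor}
\|\tau(f)-f(w)\|<|f(w)|\qquad\text{for all }f\neq0.
\end{equation}
So $\tau(f)$ is a unit, and $\tau$ extends to an isometric $\Gamma$-equivariant homomorphism $\tau:K\to A_0$, which still satisfies \eqref{Taylor}. Its composite with evaluation at $u\in U_0(C)$ is translation by $u$ on $K$. In geometric terms, the whole polydisc $wU_{0,C'}$ lies over the Gauss point of $U_{-1}$.

Let $\Pi$ be the group of automorphisms $\sigma$ of $C'$ over $C$ with $\sigma(w)\in w\Gamma$. The map $\sigma\mapsto\sigma(w)/w$ gives an exact sequence
\[1\to\Gal(\overline K/K)\to\Pi\to\Gamma\to1.\]
The next proposition says that elements with a small orbit under $\Pi$ are nearly fixed by small translations, in a uniform way.

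\begin{prop}\label{key}
For every $N\geq1$ and $0<\eps\le\frac12$ there is $m\geq0$ with the following property. Let $t\in\CO_{C'}^s$ be a tuple whose $\Pi$-orbit meets at most $N$ balls of radius $\eps$. Then for every $u\in U_m(C)$ there is an automorphism $\sigma$ of $C'$ over $C$ such that
\[\sigma(w)=wu\qquad\text{and}\qquad|\sigma(t)-t|\le2c^2\eps.\]
\end{prop}
\begin{proof}
\emph{A finite extension.} Let $H\subset\Pi$ be the kernel of the action on the balls met by the orbit of $t$. It is a normal subgroup of index dividing $N!$. Each of these balls has a center in $\overline K^s$, so $H\cap\Gal(\overline K/K)$ is open in $\Gal(\overline K/K)$. Its fixed field $L$ is Galois over $K$, with group $P$ of order at most $N!$.

The group $H$ preserves $L$ and acts on it through its image in $\Gamma$. This image contains $\Gamma_n$, where $n=v_p(N!)$. The resulting action of $\Gamma_n$ on $L$ commutes with $P$, because the commutator of the normal subgroups $H$ and $\Gal(\overline K/K)$ lies in their intersection. Hence
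\[B=L\otimes_{K,\tau}A_n,\]
with the diagonal action of $\Gamma_n$, is an equivariant $P$-torsor over $A_n$.

\emph{Splitting the torsor.} Let $P_1\subset P$ be the inertia group. It is a $p$-group, since the value group of $K$ is divisible. The extension $L^{P_1}/K$ is unramified. So it is generated by a root $z$ of a monic irreducible polynomial $F\in\CO_K[Z]$ with separable reduction. By \eqref{Taylor}, the coefficients of $\tau(F)-F$ have norm less than one in $A_n$. By Hensel's lemma, $\tau(F)$ has a root in $A_n$ close to the constant $z$. Thus $B^{P_1}$ has a section on $U_n$.

Lemma \ref{split} now gives an integer $n'$, depending only on $N$, and a $\Gamma_{n'}$-equivariant homomorphism
\[\rho:L\to A_{n'}\]
extending $\tau$. After composing with an element of $P$, we may assume that $\rho(y)(1)=y$ for all $y\in L$. The function $y\mapsto\|\rho(y)\|$ is an absolute value on $L$ extending that of $K$. So $\rho$ is an isometry.

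\emph{Approximating $t$.} We use the following easy case of Ax's lemma \cite{Ax}. Choose a finite Galois extension $L'/L$ and $t_1\in L'^s$ with $|t_1-t|\le\eps$. The conjugates of $t_1$ over $L$ are within $\eps$ of $t_1$. Choose $\beta\in L'$ with $\mathrm{Tr}_{L'/L}(\beta)=1$. As $L'$ is perfect, we may replace $\beta$ by a $p$-power root and assume $|\beta|\le2$. Then $t'=\mathrm{Tr}_{L'/L}(\beta t_1)$ lies in $L^s$ and satisfies $|t'-t|\le2\eps$. It follows that $|t'|\le1$, and that $|\gamma t'-t'|\le2\eps$ for all $\gamma\in\Gamma_n$.

\emph{Conclusion.} Apply Lemma \ref{Schwarz} to the entries of $\rho(t')$. We obtain $m\geq n'$, depending only on $N$ and $\eps$, such that
\[|\rho(t')(u)-t'|\le2c^2\eps\qquad\text{for all }u\in U_m(C).\]
For such $u$, the embedding $L\to C'$, $y\mapsto\rho(y)(u)$, restricts on $K$ to translation by $u$. It therefore extends to an automorphism of $\overline K$. This automorphism is isometric, so it extends to an automorphism $\sigma$ of $C'$. We have $\sigma(w)=wu$, and
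\[|\sigma(t)-t|\le\max\bigl(|t-t'|,\,|\sigma(t')-t'|\bigr)\le2c^2\eps.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{Fixed}}
We may assume $\SE\neq0$. After enlarging $C$, we may also assume that there is a point $y_0\in Y(C)$. We let $U$ act on $Y$ through $V=U/\underline\Lambda$. Choose $q:\widetilde Y=\Spa(R,R^+)\to Y$ as in (D1).

\medskip\noindent
\emph{Step 1: every finite subset $\Sigma\subset U(C)$ has a common fixed point.}
Let $Z$ be the sheaf of tuples $(\tilde y,(\tilde y_u)_{u\in\Sigma})$ of points of $\widetilde Y$ such that $q(\tilde y_u)=u\cdot q(\tilde y)$ for all $u\in\Sigma$. Since $q$ is quasi-pro-\'etale and $Y$ is quasi-separated, $Z$ is a qcqs perfectoid space. For a tuple $g\in(R^+)^s$ and $l\geq1$, consider the quasi-compact open subset
\[Z(g,l)=\bigl\{|g(\tilde y_u)-g(\tilde y)|\le|\varpi|^l\text{ for all }u\in\Sigma\bigr\}\subset Z.\]

We claim that $Z(g,l)$ is nonempty. Choose $\eps$ with $2c^2\eps\le|\varpi|^l$. Take $N$ from Lemma \ref{finite}, and then $m$ from Proposition \ref{key}. Choose $n$ so large that $u^{p^n}\in U_m(C)$ for all $u\in\Sigma$, and put
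\[y=w^{p^{-n}}\cdot y_0\in Y(C').\]
As $\Gamma^{p^{-n}}\subset\Lambda$ acts trivially on $Y$, the point $y$ is fixed by $\Pi$. Since $q$ is a quasi-pro-\'etale surjection, $y$ lifts to some $\tilde y\in\widetilde Y(C')$. For $\sigma\in\Pi$, the point $\sigma(\tilde y)$ is another lift of $y$, and $g(\sigma(\tilde y))=\sigma(g(\tilde y))$. So the $\Pi$-orbit of $t=g(\tilde y)$ meets at most $N$ balls of radius $\eps$.

For $u\in\Sigma$, Proposition \ref{key} gives an automorphism $\sigma_u$ with $\sigma_u(w)=wu^{p^n}$ and $|\sigma_u(t)-t|\le|\varpi|^l$. Put $\tilde y_u=\sigma_u(\tilde y)$. Then $q(\tilde y_u)=\sigma_u(y)=u\cdot y$. We have found a point of $Z(g,l)$, which proves the claim.

Any finite intersection of the sets $Z(g,l)$ contains another such set. By (D3), they have a common point. Its rank one generalization gives a geometric point of $Z$ at which $g(\tilde y_u)=g(\tilde y)$ for all $g\in R^+$. This means $\tilde y_u=\tilde y$. So $q(\tilde y)$ is fixed by $\Sigma$.

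\medskip\noindent
\emph{Step 2: the group $U(C)$ has a fixed point.}
For $u\in U(C)$, the equalizer of $q$ and $u\circ q$ maps to $\widetilde Y$ by a quasi-compact injection, because $Y$ is quasi-separated. By Step 1, (D2) and (D3), these equalizers have a common point of rank one. Its image is a point $y\in Y(C'')$ fixed by $U(C)$, for some $C''/C$.

\medskip\noindent
\emph{Step 3: the point $y$ is fixed by $U_{C''}$.}
Let $S\subset U_{C''}$ be its stabilizer. The inclusion is a quasi-compact injection, so (D2) applies to it. Fix $n\in\Z$, and let $\eta$ be the Gauss point of $U_{n,C''}$.

Every open neighborhood of $\eta$ contains the locus $\{|h|=1\}$, for some function $h$ of Gauss norm one. The reduction of $h$ is a nonzero polynomial in $p$-power roots of the coordinates, and the residue field of $C$ is infinite. So this locus meets $U_n(C)$. Hence $\eta$ lies in the closure of $|S|$. Since $\eta$ has no proper generalization, (D3) shows that $\eta\in|S|$.

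Let $w_n$ be a geometric point over $\eta$, with values in a field $C_n$. By \eqref{Taylor}, applied over $C''$ and transported to $U_n$ by a $p$-power map, the polydisc $w_nU_{n+1,C_n}$ lies entirely over $\eta$. By (D2) it is contained in $S_{C_n}$. As $S$ is a subgroup, we get $U_{n+1,C_n}\subset S_{C_n}$, and so $U_{n+1,C''}\subset S$ by v-descent. This holds for all $n\in\Z$. Therefore $S=U_{C''}$, and $y$ is fixed by $V_{C''}$.\qed

\section{Igusa stacks and the ideal conjecture}

\subsection{Automorphisms}
\begin{lemma}\label{faithful}
A v-stack $\CI$ has constant automorphisms if it admits a $0$-truncated map to $[*/\underline H]$, for a locally profinite group $H$. In particular, the stacks $\Igs^\circ_{K^p}$ of \cite{Zha} have constant automorphisms.
\end{lemma}
\begin{proof}
For $x\in\CI(C)$, the sheaf $\underline{\Aut}(x)$ is a subsheaf of $\underline H$ over $\Spa C$. An element of $\Aut(x_{C'})$ is therefore an element of $H=\underline H(C)$ which lies in this subsheaf after the v-cover $\Spa C'\to\Spa C$. So it lies in $\Aut(x)$.

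The stack $\Igs^\circ_{K^p}$ is the stackification of a category of abelian schemes with $K^p$-level structure, whose morphisms are quasi-isogenies. The level structure gives a map to $[*/\underline{K^p}]$. It is faithful, because a quasi-isogeny is determined by its effect on prime-to-$p$ Tate modules. Stackification preserves faithfulness.
\end{proof}

We recall the structure of $\widetilde G_b$ from \cite[Proposition III.5.1]{FS}. The nonzero slopes of the adjoint bundle $\ad\SE_b$ are the nonzero numbers among the $\langle\alpha,\nu_b\rangle$. Its Harder--Narasimhan filtration induces a filtration of $\widetilde G_b$ by normal subgroups, whose graded piece in degree $\lambda>0$ is the Banach--Colmez space of the part of $\ad\SE_b$ of slope $\lambda$. In particular, if the largest slope $\lambda$ is positive, we get a subgroup
\[V_b=\BC\bigl((\ad\SE_b)^{\geq\lambda}\bigr)\subset\widetilde G_b.\]

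\begin{prop}\label{necessary}
Suppose that $b$ is not narrow. Let $f:\CI\to\Bun_G$ be a map whose fiber $Y$ at $\SE_b\in\Bun_G(C)$ is a nonempty qcqs diamond. Then there is a geometric point $x\in\CI(C'')$ such that $\underline{\Aut}(x)$ contains $V_{b,C''}$. In particular, $\CI$ does not have constant automorphisms.
\end{prop}
\begin{proof}
A point of $Y$ is a pair $(x,\iota)$, with $x$ a point of $\CI$ and $\iota:f(x)\cong\SE_b$. The group $\widetilde G_b$ acts on $Y$ through $\iota$. Since $Y$ is a sheaf, the map $\underline{\Aut}(x)\to\widetilde G_b$ induced by $\iota$ is injective, and its image is the stabilizer of $(x,\iota)$.

The slope of $V_b$ is greater than one. So Theorem \ref{Fixed} gives the first assertion. By Section \ref{presentation}, the group $V_b$ acquires new points over any proper extension of $C''$. These do not come from $\Aut(x)$, because $V_{b,C''}$ is a v-subsheaf of $\underline{\Aut}(x)$.
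\end{proof}

\begin{prop}\label{sufficient}
Suppose that $b$ is narrow. Then there is a v-stack $\CI$ with constant automorphisms and a map $\CI\to\Bun_G^b$ whose geometric fibers are nonempty spatial diamonds.
\end{prop}
\begin{proof}
We may assume $G\neq1$. The bundle $\SF=(\ad\SE_b)^{\geq0}$ has slopes in $[0,1]$. Let $g$ be its rank. The bundle $\SF'=\SF\oplus\SF^\vee(1)$ also has slopes in $[0,1]$, and it carries a symplectic form with values in $\CO(1)$. The action of $\widetilde G_b$ on $\SF'$ defines a map
\[\Bun_G^b=[*/\widetilde G_b]\to\Bun_{\GSp_{2g}}\]
with image in $B(\GSp_{2g},\mu)$. Let $\CI$ be the pullback of the Siegel Igusa stack $\Igs^\circ_{K^p}$ along this map. By \cite[Section 8]{Zha}, the map $\Igs^\circ_{K^p}\to\Bun_{\GSp_{2g}}$ is representable in spatial diamonds and has image $B(\GSp_{2g},\mu)$. So the fibers of $\CI$ are as claimed.

Let $Z_G$ be the center of $G$. The bundle $\SF$ is a bundle of parabolic subalgebras, and in characteristic zero the centralizer of a parabolic subalgebra is the center. So the kernel of $\widetilde G_b\to\underline{\Aut}(\SF')$ is $\underline{Z_G(\Q_p)}$.

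Let $x\in\CI(C)$. An automorphism of $x_{C'}$ is a pair $(h,\theta)$, where $h\in\widetilde G_b(C')$ and $\theta$ is an automorphism in $\Igs^\circ_{K^p}(C')$, and the two have the same effect on $\SF'$. By Lemma \ref{faithful}, $\theta$ is defined over $C$. The sections of $\widetilde G_b$ that act on $\SF'$ as $\theta$ does then form a $\underline{Z_G(\Q_p)}$-torsor over $\Spa C$. This torsor is pro-\'etale \cite[Lemma 10.13]{Sch}, hence trivial. So $h$ is also defined over $C$.
\end{proof}

This proves Theorem \ref{Main}.

\subsection{Specialization}
By Viehmann \cite[Theorem 1.1]{Vie}, a point $b'$ of $|\Bun_G|=B(G)$ lies in the closure of $b$ if and only if $b\le b'$.

\begin{lemma}\label{closed}
Let $f:\CI\to\Bun_G$ be a map. Let $T\to\Bun_G$ be an open map from a locally spatial diamond, such that $\CI\times_{\Bun_G}T\to T$ is quasi-compact. Suppose that $b\le b'$, that $b$ is in the image of $f$, and that $b'$ is in the image of $T$. Then $b'$ is in the image of $f$.
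\end{lemma}
\begin{proof}
Choose $t\in|T|$ over $b'$, and replace $T$ by a spatial open neighborhood of $t$. Let $J\subset|T|$ be the preimage of $f(|\CI|)$. It is the image of the quasi-compact stack $\CI\times_{\Bun_G}T$, so it is pro-constructible. Every open neighborhood of $t$ has open image in $|\Bun_G|$, so it contains a point over $b$. Hence $t$ lies in the closure of $J$. By (D3), some generalization of $t$ lies in $J$.

The set $\Bun_G(C,C^+)$ of isomorphism classes does not depend on $C^+$. So all generalizations of $t$ map to $b'$.
\end{proof}

\begin{lemma}\label{wide}
If $G$ is not a torus, then for every $b\in B(G)$ there is $b'\geq b$ which is not narrow.
\end{lemma}
\begin{proof}
Passage to the adjoint group, and then to its quasi-split inner form, identifies the fiber of $\kappa$ through $b$ with a fiber of $\kappa$ for the new group. It preserves the order and the numbers $\langle\alpha,\nu\rangle$, see \cite[Sections 3, 4]{Kot}. So we may assume that $G$ is quasi-split. Let $T$ be the maximal torus of a Borel subgroup, and let $2\rho^\vee$ be the sum of the positive coroots.

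Choose $\chi\in X_*(T)$ lifting $\kappa(b)$, and let $\bar\chi$ be its Galois average. The cocharacter $\chi+2n\rho^\vee$ defines an element of $B(T)$. Its image $b_n\in B(G)$ satisfies $\kappa(b_n)=\kappa(b)$ and has Newton point $\bar\chi+2n\rho^\vee$. For large $n$ we have $b_n\geq b$, and $b_n$ is not narrow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MainCor}]
By \cite[Theorem IV.1.19]{FS}, the Beauville--Laszlo maps
\[[\underline{G(\Q_p)}\backslash\Gr_{G,\lambda}]\to\Bun_G\]
are cohomologically smooth and jointly surjective. Hence the locally spatial diamonds $\Gr_{G,\lambda}$ cover $\Bun_G$ by open maps.

(1) Suppose that $b$ is in the image of $f$. By Lemmas \ref{closed} and \ref{wide}, the image also contains a point that is not narrow. This contradicts Proposition \ref{necessary}.

(2) Suppose that the fiber product is nonempty. It is qcqs over the spatial diamond $\Gr_{G,\le\lambda}$. The image of $\Gr_{G,\le\lambda}$ in $B(G)$ is contained in $B(G,\lambda)$ by \cite[Proposition 3.5.3]{CS}. So the image of $f$ contains some $b\in B(G,\lambda)$.

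The point of $\Gr_{G,\lambda}$ defined by $\lambda$ maps to the largest element $b'$ of $B(G,\lambda)$, which has Newton point $\lambda$. By Lemma \ref{closed} with $T=\Gr_{G,\lambda}$, the element $b'$ lies in the image of $f$. So the fiber of $f$ at a geometric point of $\Gr_{G,\lambda}$ over $b'$ is a nonempty qcqs diamond. Since $b'$ is not narrow, this contradicts Proposition \ref{necessary}.

(3) Let $\lambda_1\geq\dots\geq\lambda_{2g}$ be the slopes of the vector bundle of rank $2g$ attached to $\SE_b$. The condition $\kappa(b)=\kappa(\mu)$ means that $\lambda_i+\lambda_{2g+1-i}=1$. By Proposition \ref{necessary} the element $b$ is narrow, so $\lambda_1-\lambda_{2g}\le1$. Hence all slopes lie in $[0,1]$, which means that $b\in B(G,\mu)$.
\end{proof}

\section{Torsion in Witt vector cohomology}

Zhang shows that $H^1(X,W\CO)$ has no $p$-torsion for any perfect scheme $X$, and records an example of Gabber with torsion in degree two \cite[Section 9.2]{Zha}. We show that the torsion in degree two can be unbounded for a single variety. Let $k$ be a perfect field of characteristic $p$, and put
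\[X=\{x_1u_1+x_2u_2+x_3u_3=0,\ (x_1,x_2,x_3)\neq0\}\subset\mathbb A^6_k.\]
This variety is quasi-affine. It is smooth, since one can solve for $u_i$ on the affine open subset $X_i=\{x_i\neq0\}$.

\begin{prop}\label{Witt}
For every $n\geq1$, the $W(k)$-module $H^2(X_{\mathrm{perf}},W\CO)$ has a direct summand isomorphic to $W_n(k)$.
\end{prop}
\begin{proof}
Let $R$ be the perfection of $\CO(X_1\cap X_2\cap X_3)$. Let $R_i\subset R$ be the perfection of $\CO(\bigcap_{j\neq i}X_j)$. The sheaf $W\CO$ has no higher cohomology on affine schemes, so
\[H^2(X_{\mathrm{perf}},W\CO)=W(R)\big/\bigl(W(R_1)+W(R_2)+W(R_3)\bigr).\]

Put $s_i=x_iu_i$, so that $s_1+s_2+s_3=0$. In what follows all exponents lie in $\Z[1/p]$. For any $i\neq j$, the monomials $x^\alpha s_i^as_j^b$ with $a,b\geq0$ form a $k$-basis of $R$. Those with $\alpha_i+a\geq0$ form a basis of $R_i$. Their Teichm\"uller lifts form $p$-adic topological bases of $W(R)$ and $W(R_i)$ over $W(k)$.

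Give $[x^\alpha s_1^as_2^b]$ the degree $(\alpha,a+b)$. The formula
\[[s_1+s_2]=\lim_{m\to\infty}\bigl([s_1]^{1/p^m}+[s_2]^{1/p^m}\bigr)^{p^m}\]
and its analogues for $p$-power roots show that all the Teichm\"uller lifts above are homogeneous. So the projection of $W(R)$ onto a given degree preserves each $W(R_i)$. It therefore cuts out a direct summand of $H^2$.

Take the degree $(\alpha,1)$ with $\alpha=(-p^{1-n},-1,-1)$. In this degree $W(R)$ has the topological basis
\[e_r=[x^\alpha s_1^rs_2^{1-r}],\qquad r\in\Z[1/p]\cap[0,1].\]
The part of $W(R_1)$ in this degree is topologically spanned by the $e_r$ with $r\geq p^{1-n}$. The part of $W(R_2)$ is spanned by $e_0$. The part of $W(R_3)$ is spanned by the single element
\[[x^\alpha(s_1+s_2)]=\sum_rc_re_r,\qquad c_r=\lim_{m\to\infty}\binom{p^m}{rp^m}.\]
Since $v_p\binom{p^m}{i}=m-v_p(i)$ for $0<i\le p^m$, we have $v_p(c_r)=-v_p(r)$ for $0<r\le1$.

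Our summand is thus the topologically free module on the $e_r$ with $0<r<p^{1-n}$, modulo the element $\sum_{0<r<p^{1-n}}c_re_r$. In this range $v_p(c_r)\geq n$, with equality for $r=p^{-n}$. So this element is $p^n$ times a member of a topological basis, and the quotient has $W_n(k)$ as a direct summand.
\end{proof}

\end{document}
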